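\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sH}{\widehat{\mathbb{H}}^+}
\newcommand{\ST}{S\mathcal{T}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}
\title{On Ramond decorations and uniformization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ip, Penner and Zeitlin imposed one linear equation on super Teichm\"uller space for each Ramond puncture, in order to match the dimension of supermoduli space. We prove that the solution space is isomorphic to the Teichm\"uller space of super Riemann surfaces with Neveu--Schwarz and Ramond punctures. On it, the Penner--Zeitlin two-form equals the Goldman form and has type $(1,1)$. The unconstrained space is the symplectic product of this space with $\R^{0|n_R}$, equivariantly for the mapping class group.
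\end{abstract}

\maketitle

\section{Introduction: Ramond punctures, decorations and supermoduli}

Super Riemann surfaces can be described holomorphically, as $(1|1)$-dimensional complex supermanifolds with a superconformal structure, or hyperbolically, as quotients of the super upper half-plane by subgroups of $OSp(1|2)$. String perturbation theory uses the first description \cite{W}, while global coordinates and volume computations use the second \cite{PZ,SW}. For closed surfaces the two are related by the uniformization theorem of Crane and Rabin \cite{CR}. This paper is about their relation in the presence of punctures.

Let $F$ be an oriented surface of genus $g$ with $s\geq1$ punctures, where $2g-2+s>0$. Fix a spin structure on $F$, with $n_{NS}$ Neveu--Schwarz (NS) and $n_R$ Ramond punctures. On the holomorphic side, marked super Riemann surfaces of this type are parametrized by a complex supermanifold $\fT$ with
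\begin{equation}\label{dimT}
\dim_{\R}\fT=(6g-6+2s\,|\,4g-4+2n_{NS}+n_R).
\end{equation}
On the hyperbolic side, Penner and Zeitlin \cite{PZ} constructed a real supermanifold $\ST$ of dimension $(6g-6+2s\,|\,4g-4+2s)$, with an odd coordinate $\theta_t$ for each triangle $t$ of an ideal triangulation. It carries an explicit two-form $\Omega$ invariant under the mapping class group.

Thus $\ST$ has $n_R$ odd dimensions too many. Ip, Penner and Zeitlin \cite[Theorem 5.3]{IPZ} showed that a natural constraint on the monodromy at a Ramond puncture $p$ amounts to a linear equation, which can be written as
\[
\Theta_p:=\sum_k\pm\sqrt{h_k}\,\theta_k=0 .
\]
The sum is over the corners of triangles at $p$, and the $h_k$ are their horocyclic lengths. They called the discarded directions the \emph{Ramond decoration}. Write $\ST_0$ for the solution space. Its comparison with $\fT$ in \cite{IPZ} is a count of equations: neither a map $\ST_0\to\fT$ nor a projection $\ST\to\ST_0$ is constructed there.

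The closest later results concern the odd tangent bundle along the underlying ordinary Teichm\"uller space. Norbury related its flat and holomorphic descriptions, first for NS punctures \cite{N1} and recently for Ramond punctures \cite{N2}. Kawazumi and Norbury \cite{KN} proved that the cup product on this bundle is definite, also with geodesic boundary. They identified it with the Petersson pairing in the cusped case and computed it on fatgraphs. The description of supermoduli by flat connections underlies the volume computations of Stanford and Witten \cite{SW}.

Our goal is to compare the supermanifolds themselves, to all orders in the odd variables. We normalize $\Theta_p$ to a function $\eta_p$ which, up to sign, is independent of the triangulation, and we prove that
\begin{equation}\label{main}
\ST\cong\ST_0\times\R^{0|n_R},\qquad
\Omega=\omega-\sum_p(d\eta_p)^2,\qquad
\ST_0\cong\fT .
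\end{equation}
Here the $\eta_p$ are the coordinates on $\R^{0|n_R}$, and $\omega$ is the Goldman form on $\ST_0$. Both isomorphisms are equivariant for the mapping class group, and $\omega$ has type $(1,1)$ on $\fT$. The first two statements are also proved when some punctures are replaced by geodesic boundaries of fixed length. They give an explicit formula for the super Weil--Petersson measure.

The starting point is that a Ramond monodromy is conjugate into $SL(2,\R)$ at \emph{every} point of $\ST$, although the introduction of \cite{IPZ} presents this as the condition to be imposed. Such a monodromy has a $(0|1)$-dimensional family of fixed points on the super circle, and a point of $\ST$ includes the choice of one. The equation $\Theta_p=0$ makes this choice canonical and puts no restriction on the representation.

Section \ref{sec:coord} recalls the coordinates, and Section \ref{sec:mono} brings the monodromies to normal form. The three statements in \eqref{main} are then proved in Sections \ref{sec:dec}, \ref{sec:form} and \ref{sec:unif}.

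\section{Coordinates and conventions}\label{sec:coord}

Supernumbers are elements of a finitely generated real Grassmann algebra, and inequalities refer to their bodies. Our constructions are given by analytic formulas, so they define morphisms of real-analytic supermanifolds.

\subsection{The supergroup $OSp(1|2)$}
Let $V$ be the space of columns $v=(x,\xi,y)$, with $x,y$ even and $\xi$ odd, equipped with the skew form
\[
\br{v,v'}=xy'-yx'+\xi\xi' .
\]
Let $G$ be the group of supermatrices preserving this form, modulo $\pm1$. Taking representatives with positive middle entry identifies $G$ with the group $OSp(1|2)$ of \cite{PZ,IPZ}, whose body is $SL(2,\R)$. It contains $D_m=\operatorname{diag}(m,1,m^{-1})$, the fermionic reflection $\iota=\operatorname{diag}(1,-1,1)$, and
\[
u(b,\beta)=\begin{pmatrix}1&\beta&b\\0&1&\beta\\0&0&1\end{pmatrix},\qquad
\bar u(\nu)=\begin{pmatrix}1&0&0\\ \nu&1&0\\0&-\nu&1\end{pmatrix}.
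\]
We have
\begin{equation}\label{heis}
u(b,\beta)u(b',\beta')=u(b+b'+\beta\beta',\beta+\beta').
\end{equation}
Put $e_1=(1,0,0)$, $e_3=(0,0,1)$ and $[z,\zeta]=(z,\zeta,1)=u(z,\zeta)e_3$. The group is transitive on vectors with nonzero body, taken up to sign. The stabilizer of $\pm e_1$ consists of the elements $u(b,\beta)\kappa$ with $\kappa\in\{1,\iota\}$.

The Lie algebra $\fg$ consists of the matrices
\[
X=(a,b,c\,|\,\beta,\nu):=\begin{pmatrix}a&\beta&b\\ \nu&0&\beta\\ c&-\nu&-a\end{pmatrix},
\]
and has the invariant symmetric form
\begin{equation}\label{B}
B(X,X')=\operatorname{str}(XX')=2aa'+bc'+cb'+2\beta\nu'+2\beta'\nu .
\end{equation}
For $v$ with nonzero body let $\fn_v=\{X\in\fg:Xv=0\}$. Since $\fn_{e_1}$ is given by $a=c=\nu=0$, transitivity shows that
\begin{equation}\label{iso}
B(\fn_v,\fn_v)=0 .
\end{equation}

A \emph{line} is the span of a vector with nonzero body. Three lines, spanned by $v_1,v_2,v_3$, form a \emph{positive triple} if $\br{v_1,v_2}\br{v_2,v_3}\br{v_3,v_1}>0$. An element of $G$, unique up to $\iota$, carries such a triple to the \emph{standard position} spanned by $e_1,e_3,[1,\theta]$. The \emph{$\mu$-invariant} $\pm\theta$ is unchanged by cyclic permutations \cite{PZ}. For the triple $e_1,[z,\zeta],[z',\zeta']$ the normalizing element is $D_{1/\sqrt h}\,u(z,\zeta)^{-1}$, and
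\begin{equation}\label{mu}
h=z'-z-\zeta\zeta'>0,\qquad \pm\theta=(\zeta'-\zeta)/\sqrt h .
\end{equation}

\subsection{Super Teichm\"uller space}
Fix a real number $L_p\geq0$ for each puncture $p$. We call $p$ a \emph{cusp} if $L_p=0$ and a \emph{hole} otherwise. The setting of the introduction is $L=0$. In general, $n_R$ will count Ramond cusps only.

Let $\Delta$ be an ideal triangulation of $F$, and let $P$ be the vertex set of its lift $\widetilde\Delta$ to the universal cover $\widetilde F$. We use the same letter for a puncture and a chosen lift of it. Let $\gamma_p\in\pi_1(F)$ be the counterclockwise generator of the stabilizer of $p\in P$.

\begin{Def}
A \emph{framed representation} is a homomorphism $\rho:\pi_1(F)\to G$ together with an equivariant assignment of lines $\ell(p)$, $p\in P$, such that $\rho(\gamma_p)$ acts on $\ell(p)$ by $\pm e^{-L_p/2}$ and every counterclockwise triangle of $\widetilde\Delta$ gives a positive triple.
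\end{Def}

Positivity depends only on the body. By the classical theory of shear coordinates \cite{P}, it says that the body of $\rho$ is the holonomy of a hyperbolic structure on $F$ with boundary lengths $L_p$. In particular it does not depend on $\Delta$. The lift of this holonomy to $SL(2,\R)$ is a spin structure \cite{Na}.

Choose vectors $v_p$ spanning the lines. The \emph{$\lambda$-length} of an edge $pp'$ is $|\br{v_p,v_{p'}}|$. The \emph{cross ratio} of an edge $e$ is $\chi_e=ac/bd$, where $a,b,c,d$ are the $\lambda$-lengths of the surrounding quadrilateral, listed clockwise from an endpoint of $e$.

Let $\ST$ be the space of framed representations with the given spin structure in which one fixed triangle is in standard position. The space of conjugacy classes is $\ST/\Z_2$, where $\Z_2$ acts through $\iota$. We work on the double cover, on which mapping classes act up to this involution.

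\begin{Thm}[\cite{Bo,PZ}]
The cross ratios $\chi_e>0$ of the edges of $\Delta$ and the $\mu$-invariants $\theta_t$ of its triangles are global coordinates on $\ST$. The only relations are $\prod\chi_e=e^{L_p}$ for each puncture, the product being over the ends of edges at $p$.
\end{Thm}

Indeed, $\chi_e$ determines the relative position of two adjacent triangles up to $\iota$, the spin structure fixes these choices, and the dual graph of $\widetilde\Delta$ is a tree. For $L=0$, an equivariant choice of the $\pm v_p$ is a point of the decorated space of \cite{PZ,IPZ}. The map to their special light cone is $v\mapsto(x^2,y^2,xy\,|\,x\xi,y\xi)$, and their inner product pulls back to $\frac12\br{v,v'}^2$.

\subsection{The two-form}
We evaluate forms on even tangent vectors $\delta,\delta'$ with supernumber coefficients, with the convention $(df\wedge dh)(\delta,\delta')=\delta f\,\delta'h-\delta'f\,\delta h$. Thus $(d\theta)^2$ takes the value $2\,\delta\theta\,\delta'\theta$.

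Choose $v_p$ at one lift of each puncture and transport it by $\rho$. This determines all the $v_p$ up to constant factors, so $d\log\lambda$ is defined for each edge of $\Delta$. The Penner--Zeitlin form is
\begin{equation}\label{Omega}
\Omega=\sum_t\Omega_t,\qquad
\Omega_t=\sum_{i\in\Z/3}d\log\lambda_i\wedge d\log\lambda_{i+1}-(d\theta_t)^2,
\end{equation}
where $\lambda_1,\lambda_2,\lambda_3$ are the sides of $t$ in clockwise order. The even terms add up to Penner's expression for a constant multiple of the Weil--Petersson form \cite{P}. In the variables $\log\chi_e$ this is a nondegenerate form with constant coefficients, the same for every $L$. Hence $\Omega$ is a symplectic form on $\ST$.

\section{Normal form of the monodromy}\label{sec:mono}

Let $p$ be a cusp, and let $p_0,\dots,p_n=\gamma_pp_0$ be consecutive neighbors of $p$ in $\widetilde\Delta$. Let $\theta_k$ be the coordinate of the triangle $(p,p_{k-1},p_k)$. Let $h_k$ be the $\lambda$-length of its side opposite to $p$, divided by the product of the other two. Conjugate so that $v_p=e_1$ and $\ell(p_k)$ is spanned by $[z_k,\zeta_k]$, with $z_0=\zeta_0=0$. By \eqref{mu},
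\begin{equation}\label{steps}
z_k-z_{k-1}-\zeta_{k-1}\zeta_k=h_k,\qquad \zeta_k-\zeta_{k-1}=s_k\sqrt{h_k}\,\theta_k
\end{equation}
for constant signs $s_k$. These signs are expressed in \cite{IPZ} through a fatgraph orientation; we shall not need their values. The following is the computation of \cite[Proposition 5.1]{IPZ} in horocyclic normalization, as used in \cite{MOZ}.

\begin{Lem}\label{mono}
We have $\rho(\gamma_p)=u(H_p,\Theta_p)\kappa$, where $\kappa=1$ at a Ramond cusp, $\kappa=\iota$ at an NS cusp, and
\[
\Theta_p=\sum_{k=1}^n s_k\sqrt{h_k}\,\theta_k,\qquad
H_p=\sum_{k=1}^nh_k+\sum_{i<j}s_is_j\sqrt{h_ih_j}\,\theta_i\theta_j .
\]
\end{Lem}

\begin{proof}
The monodromy fixes $\pm e_1$ and takes $\ell(p_0)$ to $\ell(p_n)$, so it equals $u(z_n,\zeta_n)\kappa$. Its body in $SL(2,\R)$ has trace $2$ for $\kappa=1$ and $-2$ for $\kappa=\iota$, which is the definition of the two types. By \eqref{heis} and \eqref{steps}, $u(z_k,\zeta_k)=u(z_{k-1},\zeta_{k-1})\,u(h_k,s_k\sqrt{h_k}\,\theta_k)$. The formulas follow by induction.
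\end{proof}

At a Ramond cusp we define
\begin{equation}\label{eta}
\eta_p=\Theta_p/\sqrt{H_p}.
\end{equation}

\begin{Prop}\label{normal}
For each puncture there is $U_p\in G$, depending analytically on the point of $\ST$, such that $N_p=U_p^{-1}\rho(\gamma_p)U_p$ and $U_p^{-1}\ell(p)$ are as follows:
\[
\begin{array}{l|l|l}
&N_p&U_p^{-1}\ell(p)\text{ is spanned by}\\ \hline
\text{hole}&D_m\kappa,\quad m=e^{-L_p/2}&e_1\\
\text{NS cusp}&u(1,0)\iota&e_1\\
\text{Ramond cusp}&u(1,0)&(1,\eta_p,0).
\end{array}
\]
\end{Prop}

\begin{proof}
We may assume that $v_p=e_1$, so the monodromy is $u(b,\beta)D_m\kappa$. Conjugation by $u(0,\alpha)$ changes $\beta$ by $(1-m)\alpha$ if $\kappa=1$, and by $(1+m)\alpha$ if $\kappa=\iota$. In the first two cases we can therefore make $\beta=0$. At a hole, conjugation by $u(b',0)$ changes $b$ by $(1-m^2)b'$, so we can also make $b=0$. At an NS cusp we have $b>0$, and a diagonal conjugation makes $b=1$.

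For a Ramond cusp consider the transvections $T_w(v)=v+\br{w,v}w$, which satisfy $UT_wU^{-1}=T_{Uw}$. Since $\Theta_p^2=0$, substitution gives
\[
u(1,0)=T_{e_1},\qquad u(H_p,\Theta_p)=T_w\quad\text{for }w=(\sqrt{H_p},\eta_p,0).
\]
Take $U_p=D_{\sqrt{H_p}}\,\bar u(\eta_p)\,\iota$. Then $U_pe_1=w$ and $U_p^{-1}e_1=H_p^{-1/2}(1,\eta_p,0)$.
\end{proof}

\begin{Lem}\label{lines}
At a hole or an NS cusp, $e_1$ spans the only line on which $N_p$ acts by $\pm e^{-L_p/2}$. At a Ramond cusp these lines are the spans of $(1,\eta,0)$, with $\eta$ arbitrary.

The centralizer of $u(1,0)$ consists of the elements $u(b,\beta)\kappa$. Such an element fixes $\eta$ if $\kappa=1$ and changes its sign if $\kappa=\iota$. The centralizer of $u(1,0)\iota$ consists of the elements $u(b,0)\kappa$.
\end{Lem}

\begin{proof}
The eigenlines are read off from the matrices. An element $C$ commutes with $T_{e_1}$ exactly when $T_{Ce_1}=T_{e_1}$. Applying both sides to $e_3$ shows that this means $Ce_1=\pm e_1$. Next,
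\begin{equation}\label{central}
u(b,\beta)(1,\eta,0)=(1+\beta\eta,\eta,0)=(1+\beta\eta)(1,\eta,0),
\end{equation}
because $\eta^2=0$. Finally, an element commuting with $u(1,0)\iota$ commutes with its square $u(2,0)$, hence with $u(1,0)$ and with $\iota$. This forces $\beta=0$.
\end{proof}

The \emph{monodromy constraint} of \cite[Definition 4.1]{IPZ} asks that the pair $(\rho(\gamma_p),\ell(p))$ be conjugate to a pair consisting of some $u(b,0)\kappa$ and the span of $e_1$. By Lemma \ref{lines}, at a Ramond cusp this means $\eta_p=0$, or equivalently $\Theta_p=0$. This recovers the main theorem of \cite{IPZ}.

\section{Splitting off the Ramond decoration}\label{sec:dec}

Let $\ST_0\subset\ST$ be the common zero locus of the $\eta_p$. By the \emph{relative character variety} we mean the space of conjugacy classes of representations $\rho$ such that each $\rho(\gamma_p)$ is conjugate to $N_p$, and the body of $\rho$ is a hyperbolic holonomy with the given lengths and spin structure.

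\begin{Thm}\label{split}
\begin{enumerate}
\item[(i)] Up to sign, $\eta_p$ depends only on the conjugacy class of the framed representation. Thus, up to sign, it is invariant under flips, and mapping classes permute the $\eta_p$.
\item[(ii)] $\ST_0$ is a submanifold of codimension $(0|n_R)$. There is a retraction $\pi:\ST\to\ST_0$, equivariant for mapping classes and preserving the conjugacy class of $\rho$, such that
\[
(\pi,\eta):\ST\longrightarrow\ST_0\times\R^{0|n_R}
\]
is an isomorphism.
\item[(iii)] Forgetting $\ell$ identifies $\ST_0/\Z_2$ with the relative character variety.
\end{enumerate}
\end{Thm}

\begin{proof}
The element $U_p$ is determined by $\rho$ up to the centralizer of $N_p$, so (i) follows from Lemma \ref{lines}.

For $\varepsilon\in\R^{0|n_R}$ define $\tau_\varepsilon:\ST\to\ST$ as follows. Keep $\rho$, replace $\ell(p)$ at each Ramond cusp by the span of $U_p(1,\eta_p+\varepsilon_p,0)$, and extend equivariantly. The new vector is fixed by $\rho(\gamma_p)$ and has the same body as before, so we obtain a framed representation. Then restore the standard position of the base triangle, using the unique element of $G$ with trivial body that does so.

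This map is analytic in all variables. By \eqref{central}, it is unaffected by replacing $U_p$ with $U_pu(b,\beta)$. Hence $\tau$ is an action of the additive supergroup $\R^{0|n_R}$, and $\eta\circ\tau_\varepsilon=\eta+\varepsilon$. It follows that $\eta$ is a submersion. Put $\pi(x)=\tau_{-\eta(x)}x$. Then $(\pi,\eta)$ has the inverse $(x,\varepsilon)\mapsto\tau_\varepsilon x$. The retraction replaces each $\ell(p)$ by the span of $U_pe_1$, which depends only on $\rho(\gamma_p)$. It is therefore equivariant, and (ii) is proved.

For any $\rho$ in the relative character variety, the same rule defines an equivariant family of lines. Its triples are positive because their bodies are. By Lemma \ref{lines} it is the only framing of $\rho$ with $\eta=0$. This proves (iii).
\end{proof}

\begin{Rem}\label{pants}
Consider a sphere with two Ramond cusps and one NS cusp, triangulated as the double of a triangle. Then $\ST=\R^{0|2}$, and the two functions \eqref{eta} are $(\theta_1\pm\theta_2)/\sqrt2$ up to sign. The space $\ST_0$ is a point, and all points of $\ST$ have conjugate holonomy.
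\end{Rem}

\begin{Rem}
If $\eta$ has several components, the last equality in \eqref{central} fails. So this proof does not extend to the $\mathcal N=2$ spaces of \cite{IPZ2}, which we do not treat.
\end{Rem}

\section{The symplectic form}\label{sec:form}

We now evaluate the Goldman form on a triangulation. For an analogous computation in the classical case see \cite{SB}.

\subsection{The Goldman form}
Let $\delta$ be a tangent vector to $\ST$, and put $\dot\rho(\gamma)=\delta\rho(\gamma)\,\rho(\gamma)^{-1}$. Call a $\fg$-valued function $X$ on a $\pi_1(F)$-set \emph{adapted to $\delta$} if
\begin{equation}\label{adapted}
X(\gamma y)=\dot\rho(\gamma)+\Ad_{\rho(\gamma)}X(y).
\end{equation}
Differentiating $\rho(\gamma_p)U_p=U_pN_p$ shows that the elements $X_p=\delta U_p\,U_p^{-1}$ extend to an adapted function on $P$. Hence there are piecewise smooth adapted functions on $\widetilde F$ which are locally constant over neighborhoods of the punctures. If $X,X'$ are such functions for $\delta,\delta'$, the \emph{Goldman form} \cite{G,GHJW} is the cup product on parabolic cohomology,
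\[
\omega(\delta,\delta')=\int_FB(dX\wedge dX').
\]
Two choices of $X$ differ by a section of the flat adjoint bundle, and $dX'$ has compact support on $F$. So by Stokes' theorem the integral is independent of $X$, and likewise of $X'$. Adding a constant to $X$ changes $\dot\rho$ by a coboundary, so $\omega$ depends only on the variation of the conjugacy class of $\rho$. By Theorem \ref{split}, it is the pullback under $\pi$ of its restriction to $\ST_0$.

For pairs $\mathbf x=(X,X')$ and $\mathbf y=(Y,Y')$ in $\fg\oplus\fg$ put
\[
\sigma(\mathbf x,\mathbf y)=\tfrac12\big(B(X,Y')-B(Y,X')\big),\qquad
\cA(\mathbf x_1,\dots,\mathbf x_k)=\sum_{i\in\Z/k}\sigma(\mathbf x_i,\mathbf x_{i+1}).
\]
The form $\sigma$ is skew, and $\cA$ is invariant under translations and under $G$. Take any polygonal decomposition of the closed surface with the punctures among its vertices, and any pair of adapted functions on the lifted vertices. Then
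\begin{equation}\label{faces}
\omega(\delta,\delta')=\sum_{\text{faces}}\cA(\text{values at the vertices, counterclockwise}).
\end{equation}
To see this, extend the functions over the edges along straight segments in $\fg\oplus\fg$, and then over the faces, keeping them constant near the vertices. Since $B(dX\wedge dX')=d\,\sigma(\mathbf x,d\mathbf x)$, Stokes' theorem on each face gives \eqref{faces}.

\subsection{Hexagons and corners}
For an oriented edge $pp'$ of $\widetilde\Delta$ there is a unique $X_{pp'}\in\fg$ such that
\begin{equation}\label{edge}
X_{pp'}v_p=\delta v_p,\qquad X_{pp'}v_{p'}-\delta v_{p'}\in\ell(p').
\end{equation}
Indeed, if $U$ carries $e_1$ to $v_p$ and $e_3$ into $\ell(p')$, then $\delta U\,U^{-1}$ is a solution. It is unique because an element of $\fn_{e_1}$ preserving the span of $e_3$ is zero. By uniqueness, the $X_{pp'}$ form an adapted function. Write $\mathbf x_{pp'}=(X_{pp'},X'_{pp'})$ and $\mathbf x_p=(X_p,X'_p)$.

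Cut every triangle into a hexagon and three corner triangles. Assign $\mathbf x_p$ to $p$, and $\mathbf x_{pp'}$ to the new vertex near $p$ on the edge $pp'$. Conjugating by a variable element of $G$ changes all these values by a common adjoint transformation and a common translation. This does not affect $\cA$.

\begin{Lem}\label{hex}
The hexagon in the triangle $t$ contributes $\Omega_t(\delta,\delta')$ to \eqref{faces}.
\end{Lem}

\begin{proof}
Label the vertices $1,2,3$ counterclockwise. We may assume that $v_i=e^{r_i}w_i$, where $w_1=e_1$, $w_2=e_3$ and $w_3=-[1,\theta]$. Then $\br{w_i,w_{i+1}}=1$, so the side $ij$ has $\lambda$-length $e^{r_i+r_j}$. We have
\[
X_{ij}=Y_{ij}+\delta r_i\,K_{ij},
\]
where $Y_{ij}=Y_{ji}$ sends $w_i,w_j$ to $\delta w_i,\delta w_j$, and $K_{ij}=-K_{ji}$ sends them to $w_i,-w_j$. Explicitly,
\begin{align*}
Y_{12}&=0,& K_{12}&=(1,0,0\,|\,0,0),\\
Y_{23}&=(0,0,-\theta\,\delta\theta\,|\,0,\delta\theta),& K_{23}&=(-1,0,-2\,|\,0,-\theta),\\
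Y_{13}&=(0,\theta\,\delta\theta,0\,|\,\delta\theta,0),& K_{13}&=(1,-2,0\,|\,{-\theta},0).
\end{align*}
By \eqref{B}, every $Y$ is orthogonal to every $K$, and $B(K_{ij},K_{ij})=2$. So the two kinds of terms contribute separately to $\cA(\mathbf x_{12},\mathbf x_{21},\mathbf x_{23},\mathbf x_{32},\mathbf x_{31},\mathbf x_{13})$.

The $Y$ terms give
\[
\tfrac12\big(B(Y_{23},Y'_{13})-B(Y_{13},Y'_{23})\big)=-2\,\delta\theta\,\delta'\theta .
\]
The $K$ terms give $-dr_i\wedge dr_j$ on the side from $\mathbf x_{ij}$ to $\mathbf x_{ji}$. On the side from $\mathbf x_{ji}$ to $\mathbf x_{jk}$ they give zero, by the symmetry of $B$. Their total is $-\sum_i dr_i\wedge dr_{i+1}$. This equals the even part of \eqref{Omega}, since in clockwise order the $\log\lambda_i$ are $r_1+r_2$, $r_3+r_1$, $r_2+r_3$.
\end{proof}

\begin{Lem}\label{corner}
The corner triangles at $p$ together contribute $2\,\delta\eta_p\,\delta'\eta_p$ if $p$ is a Ramond cusp, and zero otherwise.
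\end{Lem}

\begin{proof}
Conjugate by $U_p^{-1}$. Then $\mathbf x_p=0$, the monodromy is the constant $N=N_p$, and $v_p=r(1,\eta,0)$, with $\eta=0$ unless $p$ is a Ramond cusp. Let $\mathbf z_k=\mathbf x_{pp_k}$, where $p_0,\dots,p_n=\gamma_pp_0$ are consecutive neighbors of $p$. The contribution is
\[
\sum_{k=1}^n\sigma(\mathbf z_{k-1},\mathbf z_k)=\sigma(\mathbf z_0,\mathbf z_n)+\cA(\mathbf z_0,\dots,\mathbf z_n).
\]
By \eqref{edge}, both components of $\mathbf z_k-\mathbf z_0$ lie in $\fn_{v_p}$, so the last term vanishes by \eqref{iso}. Write $\mathbf z_0=(Z,Z')$. Since $\mathbf z_n=\Ad_N\mathbf z_0$, we are left with
\begin{equation}\label{bdry}
\tfrac12B\big(Z,(\Ad_N-\Ad_N^{-1})Z'\big).
\end{equation}

At a hole or an NS cusp, $Z$, $Z'$ and $N$ are upper triangular. The second argument in \eqref{bdry} is then strictly upper triangular, and the pairing is zero.

At a Ramond cusp, $N=\exp E$ with $E=(0,1,0\,|\,0,0)$ and $(\operatorname{ad}E)^3=0$. Write $Z=(a,b,c\,|\,\beta,\nu)$, and use primes for $Z'$. Then $[E,Z']=(c',-2a',0\,|\,{-\nu'},0)$, so \eqref{bdry} equals
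\[
B(Z,[E,Z'])=2(ac'-a'c+\nu\nu').
\]
Put $m=\delta r/r$. The equation $Zv_p=\delta v_p$ gives
\[
a=m-\beta\eta,\qquad \nu=\delta\eta+m\eta,\qquad c=\delta\eta\,\eta .
\]
Therefore
\[
ac'-a'c=m\,\delta'\eta\,\eta-m'\,\delta\eta\,\eta,\qquad
\nu\nu'=\delta\eta\,\delta'\eta+m'\,\delta\eta\,\eta-m\,\delta'\eta\,\eta ,
\]
and their sum is $\delta\eta\,\delta'\eta$.
\end{proof}

\begin{Thm}\label{symp}
On $\ST$ we have
\[
\Omega=\omega-\sum_{p}(d\eta_p)^2,
\]
the sum being over the Ramond cusps. In particular, $\Omega$ restricts to the Goldman form on $\ST_0$, this restriction is symplectic, and the decomposition of Theorem \ref{split} is a product of symplectic supermanifolds.
\end{Thm}

\begin{proof}
Insert Lemmas \ref{hex} and \ref{corner} into \eqref{faces}. The two terms on the right are pulled back from the two factors. Since $\Omega$ is closed and nondegenerate, so is each term on its own factor.
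\end{proof}

Setting the odd coordinates to zero shows that $\omega$ is definite on the odd tangent spaces of $\ST_0$. This recovers the definiteness in \cite[Theorem 1]{KN}. The full identity also determines the super Weil--Petersson measure, that is, the Berezin--Liouville measure $\mu_\omega$ of $\omega$.

\begin{Cor}
Let $x$ denote affine coordinates on the space of admissible values of $(\log\chi_e)$. There is a constant $C\neq0$ such that, for every compactly supported smooth function $\varphi$ on $\ST$,
\[
\int_{\ST_0}\varphi\,\mu_\omega=C\int_{\ST}\varphi\prod_p\frac{\Theta_p}{\sqrt{H_p}}\;[dx\,|\,d\theta].
\]
\end{Cor}

\begin{proof}
The form $\Omega$ has constant coefficients, so its measure is a constant multiple of $[dx\,|\,d\theta]$. By Theorem \ref{symp} it is also a constant multiple of $\mu_\omega\otimes[d\eta]$. Berezin integration against $\prod_p\eta_p$ sets $\eta=0$.
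\end{proof}

\section{Uniformization}\label{sec:unif}

From now on $L=0$.

\subsection{Punctured super Riemann surfaces}
We recall the following from \cite{W,FKP}. A punctured super Riemann surface is a compact complex supermanifold of dimension $(1|1)$ with a distribution of rank $(0|1)$. In suitable local coordinates the distribution is generated by $\partial_\psi+\psi\partial_q$, except near a Ramond divisor $q=0$, where it is generated by $\partial_\psi+q\psi\partial_q$. An NS puncture is a marked point $q=\psi=0$ in a chart of the first kind.

These objects form a smooth Deligne--Mumford superstack of real dimension \eqref{dimT}. Its reduced stack parametrizes pointed curves with a square root of the canonical bundle twisted by the Ramond points. We write $\fT$ for the universal cover of the component containing our spin structure. It is a complex supermanifold whose reduced space is the Teichm\"uller space of $F$, and $\fT/\Z_2$ classifies marked surfaces with that spin structure. We regard $\fT$ as a real supermanifold by taking real and imaginary parts of holomorphic coordinates.

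\subsection{Filling in the punctures}
The super upper half-plane $\sH$ consists of the complex lines spanned by $v=[z,\zeta]$ with $\operatorname{Im}z>0$. The group $G$ preserves the kernel of
\[
\vartheta=\br{v,dv}=\zeta\,d\zeta-dz,
\]
which is a superconformal structure. For $\rho\in\ST_0$ form the quotient $\sH/\rho(\pi_1F)$. In the frame $U_p$, a neighborhood of the cusp $p$ is the region of large $\operatorname{Im}z$ modulo $(z,\zeta)\mapsto(z+1,\pm\zeta)$, with the plus sign in the Ramond case. Fix $c_0$ with $c_0^2=-2\pi i$. We use the usual supertube coordinates \cite{W,IPZ}, namely $q=e^{2\pi iz}$ and
\begin{equation}\label{charts}
\begin{aligned}
\psi&=c_0\zeta,& c_0^2\vartheta&=\psi\,d\psi+dq/q&&\text{(Ramond)},\\
\psi&=c_0e^{\pi iz}\zeta,\qquad& c_0^2\vartheta&=(\psi\,d\psi+dq)/q\qquad&&\text{(NS)}.
\end{aligned}
\end{equation}
Adding $q=0$ produces a marked punctured super Riemann surface $\Sigma_\rho$.

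By Lemma \ref{lines}, another choice of $U_p$ changes $(q,\psi)$ to
\[
\big(qe^{2\pi i(b\pm\beta\psi/c_0)},\ \pm\psi+c_0\beta\big)
\qquad\text{or}\qquad
\big(e^{2\pi ib}q,\ \pm e^{\pi ib}\psi\big),
\]
respectively. Both maps extend across $q=0$ and preserve the puncture. So $\Sigma_\rho$ depends only on $\rho$.

Locally on $\ST_0$, this family is glued from finitely many charts, by maps that are holomorphic along the fibers and real-analytic in the parameters. After shrinking the charts, these maps extend to complex parameters, and the identities they satisfy persist by analytic continuation. Restricting the resulting holomorphic classifying maps to real parameters gives a real-analytic map to the moduli stack. Since $\ST_0$ is simply connected, this lifts to a map
\[
\Phi:\ST_0\longrightarrow\fT
\]
compatible with markings. It is equivariant for mapping classes, because these only change the marking of $\Sigma_\rho$.

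\subsection{The isomorphism}
The next lemma is a super analogue of the fact that the projective structures on a fixed Riemann surface form a Lagrangian submanifold \cite{K}. Its proof is modeled on the classical use of Eichler integrals.

\begin{Lem}\label{lagr}
Let $\delta,\delta'$ be complexified tangent vectors at any supernumber-valued point $\rho$ of $\ST_0$. If $d\Phi(\delta)$ and $d\Phi(\delta')$ have type $(0,1)$, then $\omega(\delta,\delta')=0$.
\end{Lem}

\begin{proof}
\emph{Step 1: a generating function.} Let $\epsilon$ be an even parameter with $\epsilon^2=0$. The $(1,0)$ part of $d\Phi(\delta)$ is the class of the deformation of $\Sigma_\rho$ built from the representation $(1+\epsilon\dot\rho)\rho$ and the frames $(1+\epsilon X_p)U_p$. By hypothesis this deformation is trivial. A trivialization lifts to an automorphism $1+\epsilon W$ of $\sH$, where $W$ is a holomorphic superconformal vector field such that
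\begin{equation}\label{Weq}
W=\dot\rho(\gamma)+\rho(\gamma)_*W\qquad(\gamma\in\pi_1F).
\end{equation}
Moreover, in the chart \eqref{charts} the field $W-X_p$ extends across $q=0$ and preserves the puncture.

Lift $W$ to a homogeneous vector field on the cone over $\sH$, and put $f(v)=\br{v,W(v)}$. This function is independent of the lift and homogeneous of degree two. At $v=[z,\zeta]$ it equals $\vartheta(W)$.

The map sending $Y$ to $\br{w,Yw}$ identifies the complexification of $\fg$ with the quadratic forms in $w$. So we can define $X(v)$ as the Hessian of $f$:
\[
\br{w,X(v)w}=\tfrac12\,\frac{d^2}{dt^2}\Big|_{t=0}f(v+tw).
\]
It is homogeneous of degree zero, hence a holomorphic function on $\sH$. This construction is $G$-equivariant, and it sends the vector field of $Y\in\fg$ to the constant $Y$. By \eqref{Weq}, $X$ is adapted to $\delta$.

By Euler's identity, the third derivative of $f$ at $v$ vanishes when one of its arguments is $v$. Thus $(dX)v=0$, that is,
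\begin{equation}\label{dX}
dX\text{ takes values in }\fn_v\text{ at the point }v .
\end{equation}

\emph{Step 2: behavior at the cusps.} We claim that $\vartheta(W-X_p)$, computed in the frame $U_p$, is holomorphic in $(q,\psi)$ at $q=0$. In the Ramond case this follows from \eqref{charts}, since the field is tangent to $q=0$. In the NS case, a superconformal field has the form
\[
\dot q=a(q)+\psi\alpha(q),\qquad \dot\psi=\alpha(q)+\tfrac12\psi\,\partial_qa(q).
\]
It preserves the puncture when $a(0)=\alpha(0)=0$. The value of $c_0^2\vartheta$ on it is $(a+2\psi\alpha)/q$, which proves the claim.

In the coordinates $(z,\zeta)$ it follows that
\[
\vartheta(W-X_p)=-b+2\zeta\beta+O(e^{-\pi\operatorname{Im}z})
\]
for constants $b,\beta$, and all derivatives of the remainder satisfy the same estimate. The leading part is $\br{v,Yv}$ for $Y=(0,b,0\,|\,\beta,0)$. Taking the Hessian is a differential operator with coefficients polynomial in $z,\zeta$. Hence $X$ tends to a constant $\bar X_p$ in every vertical strip at $p$, and the derivatives of $X$ decay exponentially there. Changing $U_p$ only translates the strips. So the limit does not depend on the frame, and $p\mapsto\bar X_p$ is adapted to $\delta$.

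\emph{Step 3: summation.} Construct $X'$ from $\delta'$ in the same way. Put $\mathbf x=(X,X')$ and $\bar{\mathbf x}_p=(\bar X_p,\bar X'_p)$. By \eqref{dX} and \eqref{iso}, the holomorphic one-form $\sigma(\mathbf x,d\mathbf x)$ on $\sH$ is closed. Let $\Psi$ be a primitive. By Step 2 it has a limit $\Psi_p$ at each $p\in P$. Define the antisymmetric function
\[
I(p,p')=\sigma(\bar{\mathbf x}_p,\bar{\mathbf x}_{p'})-(\Psi_{p'}-\Psi_p).
\]

Let $\gamma\in\pi_1F$. By \eqref{adapted}, $\mathbf x\circ\rho(\gamma)=\mathbf c+\Ad_{\rho(\gamma)}\mathbf x$ for a constant pair $\mathbf c$. Consequently $\Psi\circ\rho(\gamma)-\Psi-\sigma(\mathbf c,\Ad_{\rho(\gamma)}\mathbf x)$ is constant. When $(p,p')$ is replaced by $(\gamma p,\gamma p')$, both $\sigma(\bar{\mathbf x}_p,\bar{\mathbf x}_{p'})$ and $\Psi_{p'}-\Psi_p$ therefore increase by $\sigma(\mathbf c,\Ad_{\rho(\gamma)}(\bar{\mathbf x}_{p'}-\bar{\mathbf x}_p))$. So $I$ descends to the oriented edges of $\Delta$.

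Apply \eqref{faces} to $\Delta$ itself, with the values $\bar{\mathbf x}_p$. The terms $\Psi_p$ cancel around each triangle, so
\[
\omega(\delta,\delta')=\sum_{t=(p_1,p_2,p_3)}\big(I(p_1,p_2)+I(p_2,p_3)+I(p_3,p_1)\big).
\]
Each edge occurs once with each orientation, and the sum is zero.
\end{proof}

We can now complete the proof of \eqref{main}.

\begin{Thm}\label{unif}
For every spin structure on $F$, the map $\Phi:\ST_0\to\fT$ is an isomorphism of real-analytic supermanifolds, equivariant for mapping classes. It carries $\Omega|_{\ST_0}=\omega$ to a symplectic form of type $(1,1)$. Consequently
\[
(\ST,\Omega)\;\cong\;(\fT,\omega)\times\Big(\R^{0|n_R},\,-\sum_p(d\eta_p)^2\Big).
\]
\end{Thm}

\begin{proof}
On reduced spaces, $\Phi$ is the classical real-analytic diffeomorphism from marked Fuchsian groups to marked Riemann surfaces.

Let $y$ be a real odd tangent vector to $\ST_0$ at a point of the reduced space, with components $y_t$ along the $\theta_t$. Suppose that $d\Phi(y)=0$. Apply Lemma \ref{lagr} to $\delta=\alpha y$ and $\delta'=\alpha'y$, where $\alpha,\alpha'$ are independent Grassmann generators. By Theorem \ref{symp} and \eqref{Omega},
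\[
0=\omega(\delta,\delta')=\Omega(\delta,\delta')=-2\alpha\alpha'\sum_ty_t^2 ,
\]
so $y=0$. Thus $d\Phi$ is injective on odd tangent spaces. The odd dimensions agree by Theorem \ref{split}(ii) and \eqref{dimT}, so $d\Phi$ is invertible at every point. By the inverse function theorem $\Phi$ is a local isomorphism. Being bijective on reduced spaces, it is an isomorphism.

Lemma \ref{lagr} now says that the $(0,2)$ part of $\omega$ vanishes at all supernumber-valued points of $\fT$, hence identically. Since $\omega$ is real, its $(2,0)$ part vanishes too. The last assertion follows from Theorems \ref{split} and \ref{symp}.
\end{proof}

Thus the equations of \cite{IPZ} cut out the Teichm\"uller space of punctured super Riemann surfaces itself, and \eqref{Omega} restricts on it to a super K\"ahler form extending the Weil--Petersson form up to a constant. For closed surfaces such a form was studied in \cite{UY}.

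\begin{thebibliography}{GHJW}

\bibitem[Bo]{Bo} F. Bouschbacher, \emph{Shear coordinates on the super Teichm\"uller space}, PhD thesis, Universit\'e de Strasbourg, 2013.

\bibitem[CR]{CR} L. Crane, J. M. Rabin, \emph{Super Riemann surfaces: uniformization and Teichm\"uller theory}, Comm. Math. Phys. 113 (1988), 601--623.

\bibitem[FKP]{FKP} G. Felder, D. Kazhdan, A. Polishchuk, \emph{The moduli space of stable supercurves}, arXiv:2006.13271.

\bibitem[G]{G} W. M. Goldman, \emph{The symplectic nature of fundamental groups of surfaces}, Adv. Math. 54 (1984), 200--225.

\bibitem[GHJW]{GHJW} K. Guruprasad, J. Huebschmann, L. Jeffrey, A. Weinstein, \emph{Group systems, groupoids, and moduli spaces of parabolic bundles}, Duke Math. J. 89 (1997), 377--412.

\bibitem[IPZ]{IPZ} I. C. H. Ip, R. C. Penner, A. M. Zeitlin, \emph{On Ramond decorations}, arXiv:1709.06207.

\bibitem[IPZ2]{IPZ2} I. C. H. Ip, R. C. Penner, A. M. Zeitlin, \emph{$\mathcal N=2$ super-Teichm\"uller theory}, arXiv:1605.08094.

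\bibitem[K]{K} S. Kawai, \emph{The symplectic nature of the space of projective connections on Riemann surfaces}, Math. Ann. 305 (1996), 161--182.

\bibitem[KN]{KN} N. Kawazumi, P. Norbury, \emph{A cohomological metric on spin moduli space}, arXiv:2612.24118.

\bibitem[MOZ]{MOZ} G. Musiker, N. Ovenhouse, S. W. Zhang, \emph{Matrix formulae for decorated super Teichm\"uller spaces}, J. Geom. Phys. 189 (2023).

\bibitem[Na]{Na} S. M. Natanzon, \emph{Moduli of Riemann surfaces, real algebraic curves, and their superanalogs}, Amer. Math. Soc., 2004.

\bibitem[N1]{N1} P. Norbury, \emph{Enumerative geometry via the moduli space of super Riemann surfaces}, arXiv:2005.04378.

\bibitem[N2]{N2} P. Norbury, \emph{Spin structures and measures on the moduli space of curves}, arXiv:2608.25237.

\bibitem[P]{P} R. C. Penner, \emph{Decorated Teichm\"uller theory}, European Math. Soc., 2012.

\bibitem[PZ]{PZ} R. C. Penner, A. M. Zeitlin, \emph{Decorated super-Teichm\"uller space}, arXiv:1509.06302.

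\bibitem[SB]{SB} Y. S\"ozen, F. Bonahon, \emph{The Weil--Petersson and Thurston symplectic forms}, Duke Math. J. 108 (2001), 581--597.

\bibitem[SW]{SW} D. Stanford, E. Witten, \emph{JT gravity and the ensembles of random matrix theory}, arXiv:1907.03363.

\bibitem[UY]{UY} S. Uehara, Y. Yasui, \emph{The Weil--Petersson K\"ahler form on the super Teichm\"uller space}, Phys. Lett. B 250 (1990).

\bibitem[W]{W} E. Witten, \emph{Notes on super Riemann surfaces and their moduli}, arXiv:1209.2459.

\end{thebibliography}

\end{document}
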